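\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\dev}{\mathfrak d}
\newcommand{\dP}{d_{\PP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm d}
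\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=4pt}

\title{\bfseries Optimal Moduli and a H\"older Criterion\\
for Moving-Law Mixed Cocycles in Ergodic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Liu, Chen, and Zheng proved that the top Lyapunov exponent of a moving-law
mixed cocycle is locally H\"older near a kernel with stationary-value
uniqueness and a simple top exponent, provided the environment is a
finite-state Markov chain. We treat every ergodic environment. At Wasserstein
distance $D$, the exponents differ by at most a power of $D$ plus a deviation
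probability of the environment at time $c\log(1/D)$, and this bound is sharp.
Hence, in a compact environment, the H\"older theorem holds for all continuous
kernels if and only if continuous observables have exponential deviations.
We also give a necessary and sufficient condition for local H\"older
continuity near an arbitrary bounded kernel, with no irreducibility, gap, or
mixing assumption. Locally uniformly in the kernel, the probability that norms
fail to multiply by a factor $t$ within $n$ steps must be at most
$Kn^bt^{-\kappa}$. We verify this condition in every environment for a class
of two-dimensional kernels that need not have a gap, and we extend the
H\"older energy dependence of moving-law Schr\"odinger cocycles beyond Markov
environments.
\end{abstract}
\noindent\textbf{2010 Mathematics Subject Classification.}
Primary 37H15; Secondary 37A25, 60B20, 60F10.\par
\noindent\textbf{Keywords.}
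random cocycles, ergodic environments, Lyapunov exponents, modulus of
continuity, large deviations.

\section{Introduction}

For independent, identically distributed matrices, irreducibility and
contraction make the top Lyapunov exponent a H\"older function of the data
\cite{LePage}. When the sampling laws are selected by an ergodic environment,
two questions arise. Which environments preserve this regularity, and what
replaces it in the others? Which property of a given cocycle is responsible
for it? We answer both for bounded mixed random--quasiperiodic cocycles.

We work in the model of \cite{LCZpos,LCZ}. An ergodic system
$(\Omega,P,\Theta)$ and a kernel $\omega\mapsto\nu_\omega$ are given. At time
$j$, a torus translation and a phase-dependent matrix in $\SL_r(\RR)$ are drawn
from $\nu_{\Theta^j\omega}$, independently given $\omega$. We write $A_{i,k}$
for the matrix product from time $i$ to time $k$, $\rho_\nu$ for the joint law
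of environment, samples and phase, and $L_1(\nu)$ for the top exponent. Kernels
are compared in an integrated Wasserstein distance $D$, either with fixed
translation marginals or under a common H\"older bound in the phase.

Liu, Chen, and Zheng \cite[Theorem~6.8]{LCZ} proved a local two-point H\"older
estimate for $L_1$ near a kernel with an ergodic mixed base, stationary-value
uniqueness (SVU), and $L_1>L_2$. We call such a kernel \emph{simple SVU}.
Their environment is a finite-state irreducible aperiodic Markov chain, and
$\nu_\omega$ depends only on its current state. For general environments they
obtained continuity without a modulus, together with a renewal example in
which the annealed exponential deviations behind their proof fail.

We first remove the restriction on the environment. For a bounded observable
$f$ with Birkhoff sums $S_kf$ and for $\eta>0$, put
\begin{equation}\label{eqdev}
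 \dev_{f,\eta}(x)=P\Bigl\{S_kf>k\Bigl(\int f\dd P+\eta\Bigr)
 \text{ for some integer }k\ge\max\{x,1\}\Bigr\}.
\end{equation}
This tends to zero by the ergodic theorem. We prove in
Theorem~\ref{thmmodulus} that each simple SVU kernel determines a pair
$(f,\eta)$ such that, for all uniformly nearby $\nu$ and all $\wt\nu$,
\begin{equation}\label{eqintro-modulus}
 |L_1(\nu)-L_1(\wt\nu)|\le
 C\Bigl(\dev_{f,\eta}\bigl(c\log\tfrac1D\bigr)+D^c\Bigr),
 \qquad D=D(\nu,\wt\nu).
\end{equation}
Conversely, every function $\dev_{f,\eta}$ appears in a matching lower bound at
some simple SVU kernel (Proposition~\ref{propsharp}). For continuous kernels
over a compact environment, Theorem~\ref{thmequiv} turns these bounds into
equivalences:
\begin{center}
\begin{tabular}{ccc}
deviations of all continuous observables&&modulus near all simple SVU kernels\\
\hline
$e^{-cn}$&$\Longleftrightarrow$&$D^{c}$\\
$\exp(-cn^{a})$, $0<a<1$&$\Longleftrightarrow$&$\exp(-c\log^{a}(1/D))$\\
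$n^{-a}$, $a>0$&$\Longleftrightarrow$&$\log^{-a}(1/D)$
\end{tabular}
\end{center}
The first line contains \cite[Theorem~6.8]{LCZ} and identifies exactly the
environments in which that theorem is true.

For a fixed law, H\"older continuity of mixed cocycles is due to Cai, Duarte,
and Klein \cite{CDK}. Barrientos \cite{Bar} treats independent compositions of
H\"older bundle maps over a compact base, assuming quasi-irreducibility and
simplicity over \emph{every} stationary base measure. If the environment is
made part of that base, these hypotheses involve all $\Theta$-invariant
measures, whereas we impose them for $P$ alone. Our proof of
\eqref{eqintro-modulus} follows the scheme of \cite{LePage,BD,CDK,Bar}, in
which projective contraction is balanced against a finite-time comparison. The
lower bound uses the triangular mechanism of Derrida and Hilhorst \cite{DH}.

We next characterize the kernels near which $L_1$ is H\"older. Define the
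\emph{cancellation} up to time $n$ by
\begin{equation}\label{eqchi}
 \chi_n=\max_{0\le i\le j\le k\le n}
 \frac{\|A_{j,k}\|\,\|A_{i,j}\|}{\|A_{i,k}\|}.
\end{equation}
Theorem~\ref{thmcriterion} states that, in any ergodic environment, $L_1$ is
two-point H\"older near a bounded kernel if and only if
\begin{equation}\label{eqW}
 \rho_\nu\{\chi_n>t\}\le Kn^bt^{-\kappa}\qquad(n\ge1,\ t\ge1)
\end{equation}
for all nearby $\nu$, with common constants $K,b,\kappa>0$. Neither SVU nor a
gap is assumed. The method of Duarte and Klein \cite{DK}, used in \cite{LCZ},
gives a sufficient condition through uniform deviation estimates and a gap.
Condition \eqref{eqW} is closer to a Wegner estimate, which for Schr\"odinger
operators can be derived from H\"older continuity of the density of states
\cite{CKM}. To prove its necessity we show that one explicit perturbation, by
small Cauchy-distributed rotations, raises $L_1$ as much as any other, up to a
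power change of scale. The use of Poisson kernels and subharmonicity goes back
to Lloyd \cite{Lloyd}, Herman \cite{Herman}, and Avila and Bochi \cite{AB}.

The criterion reaches beyond exponential deviations. When the environment has
only polynomial deviations, $L_1$ is H\"older \emph{at} a simple SVU kernel
exactly when that one kernel satisfies \eqref{eqW}
(Theorem~\ref{thmpointwise}). This applies to the renewal example of
\cite{LCZ}. Pointwise moduli for a fixed law were studied in \cite{TV,Bar2}.
For $r=2$ we verify \eqref{eqW} in every environment, without a gap, for
kernels that spread each line away from any pair of lines
(Theorem~\ref{thmspread}). Finally, Theorem~\ref{thmschrodinger} carries the
moduli in the table over to the energy dependence of Schr\"odinger cocycles.

Section~\ref{secsetup} describes the model and its perturbations.
Section~\ref{seccriterion} proves the criterion. Section~\ref{secquenched}
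develops quenched contraction, and Section~\ref{secmoduli} derives the optimal
moduli. Section~\ref{secspread} treats spread kernels, and
Section~\ref{secschrodinger} contains the Schr\"odinger application.

\section{Moving-law cocycles and admissible perturbations}\label{secsetup}
This section fixes notation, states the results of \cite{LCZ} that we use, and
records two elementary estimates. Positive constants $C,c$ may change from
line to line.

\subsection{The model}
Let $\Theta$ be an invertible ergodic transformation of a standard Borel
probability space $(\Omega,P)$. Fix $d\ge1$, $r\ge2$, $B\ge e$, and put
$M=\log B$. Let $\cG_B$ be the set of pairs
\[
 g=(a(g),A(g))\in\TT^d\times C^0(\TT^d,\SL_r(\RR))
 \quad\text{with}\quad \sup_\theta\|A(g)(\theta)^{\pm1}\|\le B .
\]
Norms are Euclidean operator norms. A \emph{kernel} is a measurable map
$\nu:\Omega\to\Prob(\cG_B)$. Given $\omega$, the sequence $\xi=(g_j)_{j\ge0}$
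has law $\PP_\omega=\bigotimes_j\nu_{\Theta^j\omega}$. From an initial phase
$\theta_0=\theta$ define
\[
 \theta_{j+1}=\theta_j+a(g_j),\qquad T_j=A(g_j)(\theta_j),\qquad
 A_{i,k}=T_{k-1}\cdots T_i,\qquad A_n=A_{0,n}.
\]
Since determinants equal one, $1\le\|A_{i,k}\|\le B^{k-i}$. With $m$ the Haar
probability on $\TT^d$, the measure
$\rho_\nu=P(\mathrm d\omega)\PP_\omega(\mathrm d\xi)m(\mathrm d\theta)$ is
invariant under the one-step shift $F$. The system $(F,\rho_\nu)$ is the
\emph{mixed base}. Set
\[
 \cL_n(\nu)=\frac1n\int\log\|A_n\|\dd\rho_\nu,\qquad
 L_1(\nu)=\lim_n\cL_n(\nu)=\inf_n\cL_n(\nu)\in[0,M].
\]
For an ergodic mixed base, this is the almost-sure top exponent, and $L_2$
denotes the second one. We assume such ergodicity only where we say so.

The projective metric is $\dP(v,w)=\|v\wedge w\|/(\|v\|\|w\|)$. It satisfies
$\dP(v,w)\le\|v-w\|/\|v\|$. For $\psi(T,v)=\log(\|Tv\|/\|v\|)$ and matrices
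$T,T'$ obeying the bound $B$ along with their inverses,
\begin{equation}\label{eqpsi}
 |\psi(T,v)-\psi(T',v')|\le B\|T-T'\|+2B^2\dP(v,v').
\end{equation}
If $p$ is a uniformly distributed unit vector, comparison with a top singular
vector gives
\begin{equation}\label{eqsphere}
 \log\|T\|-C_r\le\EE\log\|Tp\|\le\log\|T\|.
\end{equation}
In the following definitions, suprema run over phases $\theta$ and unit
vectors $p$:
\[
 \Delta_n(\omega)=\sup_{\theta,p}
 \Bigl|\tfrac1n\EE_\omega\log\|A_np\|-L_1\Bigr|,\qquad
 q_n(\omega,\eps)=\sup_{\theta,p}
 \PP_\omega\Bigl\{\bigl|\tfrac1n\log\|A_np\|-L_1\bigr|>\eps\Bigr\}.
\]
SVU means that all stationary projective families have Furstenberg value
$L_1$. We use it only through the next statement.

\begin{theorem}[{\cite[Lemma~2.1, Theorems~3.9 and~3.12, Proposition~4.4]{LCZ}}]
\label{thmLCZ}
Ergodicity of the mixed base depends only on the translation marginals
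$a_*\nu_\omega$, and it holds when they equal $m$. For an ergodic mixed base:
\begin{enumerate}
\item $\frac1n\sup_{\theta,p}\EE_\omega\log\|A_np\|\to L_1$ in $L^1(P)$, and
SVU is equivalent to $\Delta_n\to0$ in $L^1(P)$.
\item SVU fails if and only if there is a measurable field $L(\omega,\theta)$
of nonzero proper subspaces such that
$A(g)(\theta)L(\omega,\theta)=L(\Theta\omega,\theta+a(g))$ almost everywhere
and the top exponent on $L$ is smaller than $L_1$.
\item For $n\ge\max\{\ell,8M\ell/\eps\}$,
\[
 \int q_n(\omega,\eps)\dd P\le2\ell e^{-\eps^2n/(32M^2\ell)}
 +P\{S_n\Delta_\ell>n\eps/4\}.
\]
\end{enumerate}
\end{theorem}

\subsection{Admissible classes and coupled products}
Fix a translation-invariant metric of diameter at most one on $\TT^d$, and let
\[
 d_\cG(g,\wt g)=d_{\TT^d}(a(g),a(\wt g))+\min\{1,\|A(g)-A(\wt g)\|_\infty\}.
\]
An \emph{admissible class} $\cC$ is of one of two types, corresponding to the
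two parts of \cite[Theorem~6.8]{LCZ}.
\begin{itemize}
\item[(S)] $\cC$ consists of all kernels with prescribed translation marginals.
Here $w$ is the Wasserstein distance for $d_\cG$ restricted to couplings with
$a(g)=a(\wt g)$, and we set $\beta=1$.
\item[(H)] $\cC$ consists of all kernels whose matrix fields are
$\beta$-H\"older in $\theta$ with constant $C_{\rm ph}$, where $0<\beta\le1$.
Here $w$ is the ordinary Wasserstein distance for $d_\cG$.
\end{itemize}
In both cases put
\[
 D(\nu,\wt\nu)=\int w(\nu_\omega,\wt\nu_\omega)\dd P(\omega),\qquad
 D_\infty(\nu,\wt\nu)=\esssup_\omega w(\nu_\omega,\wt\nu_\omega).
\]
A \emph{uniform neighborhood} is a $D_\infty$-neighborhood. For kernels that
depend only on the current state of a finite chain with stationary law $\pi$,
one has $D\le D_\infty\le D/\min_s\pi_s$, so the two topologies agree.

Optimal couplings for $w$ exist \cite[Lemma~6.1]{LCZ}. They can be chosen
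measurably in $\omega$ off a null set \cite[Theorem~18.1]{Kechris}. We sample
$(g_j,\wt g_j)$ from them, independently given $\omega$, and start both
cocycles at the same phase. Tildes mark the objects belonging to $\wt\nu$.

\begin{lemma}[Coupled products]\label{lemcoupling}
Let $\Sigma_n=\sum_{j<n}\|T_j-\wt T_j\|$. Then $\EE\Sigma_n\le Cn^2D^\beta$.
For almost every $\omega$ and every initial phase,
$\EE_\omega\Sigma_n\le Cn^2D_\infty^\beta$.
\end{lemma}
\begin{proof}
With $\delta_j=d_\cG(g_j,\wt g_j)$ we have
$\|T_j-\wt T_j\|\le2B\delta_j+C_{\rm ph}(\delta_0+\dots+\delta_{j-1})^\beta$.
The last term is absent in case (S), where the phases coincide. Now use
$\EE\delta_j=D\le2$, $\EE_\omega\delta_j\le D_\infty\le2$, and Jensen's
inequality.
\end{proof}

\subsection{Environmental deviations}
The function \eqref{eqdev} involves all large times, but it is controlled by
deviations at a single time.

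\begin{lemma}[Maximal deviations]\label{lemmaximal}
For bounded $f$ and $\eta>0$ there is $C$ such that
\[
 \dev_{f,\eta}(Cn)\le C\,P\Bigl\{S_nf>n\Bigl(\int f\dd P+\frac\eta2\Bigr)\Bigr\}
 \qquad(n\ge1).
\]
\end{lemma}
\begin{proof}
Assume $\int f\dd P=0$ and $|f|\le H$, and let $E=\{S_nf>n\eta/2\}$. Then
\[
 S_kf\le S_k(S_nf/n)+2Hn\le k\eta/2+HS_k\one_E+2Hn.
\]
If $k\ge8Hn/\eta$ and $S_kf>k\eta$, it follows that $S_k\one_E>k\eta/(4H)$. By
the maximal ergodic inequality, this happens for some $k$ with probability at
most $4HP(E)/\eta$.
\end{proof}

\section{Cancellation and a criterion for H\"older continuity}
\label{seccriterion}
A small perturbation can increase a norm by undoing a cancellation. We measure
the available gain by a penalized norm and show that random rotations realize
it. The kernels in this section are arbitrary elements of an admissible class.

\subsection{Penalized norms}
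For $0<\eps\le1$ define
\[
 N_n(\eps)=\max_{0=t_0<t_1<\dots<t_k=n}\ \eps^{k-1}
 \prod_{i=1}^k\|A_{t_{i-1},t_i}\|.
\]
Thus each cut of the time interval costs a factor $\eps$. Clearly
$\|A_n\|\le N_n(\eps)\le B^n$. Merging adjacent pieces one at a time shows that
\begin{equation}\label{eqnocut}
 N_n(\eps)=\|A_n\|\qquad\text{whenever }\chi_n\le1/\eps.
\end{equation}
Joining or splitting partitions at time $n$ gives
$\eps N_n\cdot N_k\circ F^n\le N_{n+k}\le N_n\cdot N_k\circ F^n$. Hence the
\emph{cancellation defect}
\[
 \Lambda_\nu(\eps)=\lim_n\frac1n\int\log N_n(\eps)\dd\rho_\nu-L_1(\nu)
\]
exists, lies in $[0,M]$, and is nondecreasing in $\eps$. By subadditivity of
$\log N_n$ and superadditivity of $\log(\eps N_n)$,
\begin{equation}\label{eqfekete}
 0\le\frac1n\int\log N_n(\eps)\dd\rho_\nu-L_1(\nu)-\Lambda_\nu(\eps)
 \le\frac1n\log\frac1\eps\qquad(n\ge1).
\end{equation}

\begin{lemma}[Perturbation expansion]\label{lemexpansion}
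For any matrices $\wt T_0,\dots,\wt T_{n-1}$,
\[
 \|\wt A_n-A_n\|\le N_n(\eps)\bigl(\exp(\eps^{-2}\Sigma_n)-1\bigr).
\]
\end{lemma}
\begin{proof}
Expand the product of the factors $T_j+(\wt T_j-T_j)$. The term in which the
difference is taken at the times in a set $I$ has norm at most
$\prod_{j\in I}\|\wt T_j-T_j\|$ times the product of the norms over the
complementary intervals. Cut at $j$ and $j+1$ for each $j\in I$. Since
$\|T_j\|\ge1$, the latter product is at most $\eps^{-2|I|}N_n(\eps)$. Sum over
nonempty $I$.
\end{proof}

\subsection{Cauchy rotations}
List the matrices $e_ie_j^{\mathsf T}-e_je_i^{\mathsf T}$, $i<j$, as
$J_1,\dots,J_{r'}$, where $r'=r(r-1)/2$. Let $\varphi_1,\dots,\varphi_{r'}$ be
independent angles in $(-\pi,\pi]$ with the wrapped Cauchy density
\[
 \frac1{2\pi}\,\frac{1-e^{-2\eps}}{|e^{i\varphi}-e^{-\eps}|^2},
\]
and put $R=e^{\varphi_1J_1}\cdots e^{\varphi_{r'}J_{r'}}\in\mathrm{SO}(r)$.
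Define $\nu^\eps_\omega$ as the law of $(a(g),RA(g))$, where
$g\sim\nu_\omega$ is independent of $R$. The map $\nu\mapsto\nu^\eps$ preserves
each admissible class. It also preserves mixed-base ergodicity, continuity in
$\omega$, and dependence on the current state only. The density is at most
$C\eps/(\eps^2+\varphi^2)$, so $\EE\|R-I\|\le C\eps\log(1/\eps)$. Therefore,
for small $\eps$ and uniformly in $\nu$,
\begin{equation}\label{eqnoise-distance}
 D_\infty(\nu,\nu^\eps)\le C\eps\log(1/\eps)\le\sqrt\eps.
\end{equation}

\begin{proposition}[Rotations realize the defect]\label{propcauchy}
There is $\eps_r>0$, depending only on $r$, such that
\[
 L_1(\nu^\eps)-L_1(\nu)\ge\Lambda_\nu(\eps/2r)-r^2\eps
 \qquad(0<\eps\le\eps_r).
\]
\end{proposition}
\begin{proof}
Fix $T_0,\dots,T_{n-1}$ and regard
$V(\varphi)=R_{n-1}T_{n-1}\cdots R_0T_0$ as a function of its $nr'$ angles.

\emph{Imaginary angles.}
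For invertible complex matrices $X,Y$, the expression
$zXe^{\varphi J_\iota}Y$ is a polynomial in $z=e^{i\varphi}$, so the logarithm
of its norm is subharmonic. The Poisson inequality at $z=e^{-\eps}$ and the
symmetry of the density give
\[
 \EE\log\|Xe^{\varphi J_\iota}Y\|\ge\log\|Xe^{\pm i\eps J_\iota}Y\|-\eps
\]
for either sign. Applying this to each angle in turn,
\begin{equation}\label{eqsigns}
 \EE\log\|V(\varphi)\|\ge
 \max_{s\in\{\pm1\}^{nr'}}\log\|V(i\eps s)\|-nr'\eps.
\end{equation}

\emph{Averaging over signs.}
Let $\EE_s$ denote the uniform average over signs. The matrix
$\EE_se^{i\eps s_\iota J_\iota}$ is diagonal, with entries $\cosh\eps$ on the
two coordinates moved by $J_\iota$ and entries $1$ elsewhere. Also
$\EE_s[s_\iota e^{i\eps s_\iota J_\iota}]=i\sinh\eps\,J_\iota$. Each coordinate
is moved by exactly $r-1$ of the $J_\iota$. Hence a single factor $R$ satisfies
\[
 \EE_sR(i\eps s)=(\cosh\eps)^{r-1}E_0,\qquad
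 \EE_s[s_\iota R(i\eps s)]=i\sinh\eps\,E_\iota\quad(1\le\iota\le r'),
\]
where $E_0=I$ and $E_\iota$ is real with $\|E_\iota-J_\iota\|\le C_r\eps^2$.
For real unit vectors $u,v$, Lagrange's identity reads
$\langle u,v\rangle^2+\sum_\iota\langle J_\iota u,v\rangle^2=1$. It has at most
$r^2$ terms, so $\max_{\iota\ge0}|\langle E_\iota u,v\rangle|\ge1/(2r)$ when
$\eps$ is small. Taking for $u$ and $v$ top singular vectors of real matrices
$Y$ and $X$ yields
\begin{equation}\label{eqinsertion}
 \max_{0\le\iota\le r'}\|XE_\iota Y\|\ge\frac1{2r}\|X\|\,\|Y\|.
\end{equation}

\emph{Cuts.}
Take a partition with $k$ cuts. Using \eqref{eqinsertion} successively, insert
one matrix $E_\iota$ at each cut so that the resulting product $W$ has norm at
least $(2r)^{-k}$ times the product of the norms of the pieces. The factor at
a cut $t$ is $R_{t-1}$. For each cut with $\iota\ne0$, multiply $V(i\eps s)$ by
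the corresponding sign of that factor, and then apply $\EE_s$. The result is
$W$ times a scalar of modulus at least $\eps^k$. Consequently
$\max_s\|V(i\eps s)\|\ge N_n(\eps/2r)$. Insert this in \eqref{eqsigns},
integrate against $\rho_\nu$, divide by $n$, and let $n\to\infty$.
\end{proof}

\begin{theorem}[The modulus of upper semicontinuity]\label{thmupper}
For every $\nu\in\cC$ and $0<\delta\le\delta_0$,
\[
 \Lambda_\nu(\delta^2)-\delta\ \le
 \sup_{\wt\nu\in\cC,\ D(\nu,\wt\nu)\le\delta}L_1(\wt\nu)-L_1(\nu)
 \ \le\ \Lambda_\nu(\delta^{\beta/5})+C\delta^{\beta/5}.
\]
The constants $\delta_0,C>0$ depend only on $r,B,\beta,C_{\rm ph}$.
\end{theorem}
\begin{proof}
For the lower bound take $\wt\nu=\nu^\eps$ with $\eps=2r\delta^2$, and use
\eqref{eqnoise-distance} and Proposition~\ref{propcauchy}. For the upper bound,
Lemma~\ref{lemexpansion} gives
$\log\|\wt A_n\|\le\log N_n(\eps)+\eps^{-2}\Sigma_n$. By
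Lemma~\ref{lemcoupling} and \eqref{eqfekete},
\[
 L_1(\wt\nu)\le\cL_n(\wt\nu)\le
 L_1(\nu)+\Lambda_\nu(\eps)+\frac1n\log\frac1\eps+C\eps^{-2}n\delta^\beta.
\]
Choose $\eps=\delta^{\beta/5}$ and $n=\lceil\eps^{-2}\rceil$.
\end{proof}

\subsection{The criterion}
\begin{definition}[Polynomial cancellation]
A set $\cV$ of kernels has \emph{polynomial cancellation} if \eqref{eqW} holds
for all $\nu\in\cV$ with common constants $K,b,\kappa>0$.
\end{definition}

\begin{lemma}[Defect and cancellation tails]\label{lemtails}
A set $\cV$ has polynomial cancellation if and only if there are $C,\gamma>0$
with $\Lambda_\nu(\eps)\le C\eps^\gamma$ for all $\nu\in\cV$ and
$0<\eps\le1$. In that case \eqref{eqW} holds with $b=1$.
\end{lemma}
\begin{proof}
Let $t\ge e$ and $\eps=(e/t)^{1/3}$. Divide $[0,hn]$ into $h$ blocks of length
$n$. In each block whose cancellation exceeds $t$, choose maximizing times
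$i<j<k$ in \eqref{eqchi}. Cutting at all the times $i$ and $k$ gives a product
of norms at least $\|A_{hn}\|$. Each further cut at a time $j$ multiplies this
product by more than $t$. Since $t\eps^3=e$,
\[
 \log N_{hn}(\eps)\ge\log\|A_{hn}\|+\#\{l<h:\chi_n\circ F^{ln}>t\}.
\]
Integrating and letting $h\to\infty$ gives
$\rho_\nu\{\chi_n>t\}\le n\Lambda_\nu((e/t)^{1/3})$. Thus a power bound on
$\Lambda_\nu$ implies \eqref{eqW} with $b=1$.

Conversely, \eqref{eqW} gives $\int\log\chi_n\dd\rho_\nu\le C\log(2n)$. Since
$2n(\cL_n-\cL_{2n})\le\int\log\chi_{2n}\dd\rho_\nu$, summation over the scales
$2^jn$ yields $\cL_n-L_1\le C\log(2n)/n$. By \eqref{eqfekete} and
\eqref{eqnocut},
\[
 \Lambda_\nu(\eps)\le\cL_n-L_1+M\rho_\nu\{\chi_n>1/\eps\}
 \le Cn^{-1/2}+MKn^b\eps^\kappa.
\]
Take $n=\lceil\eps^{-\kappa/(2b)}\rceil$.
\end{proof}

\begin{theorem}[A necessary and sufficient condition]\label{thmcriterion}
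Let the environment be any ergodic system and $\cC$ an admissible class. For
$\cV\subset\cC$ the following are equivalent.
\begin{enumerate}
\item $\cV$ has polynomial cancellation.
\item There are $C,\gamma>0$ such that
$L_1(\wt\nu)-L_1(\nu)\le CD(\nu,\wt\nu)^\gamma$ for all $\nu\in\cV$ and
$\wt\nu\in\cC$.
\item There are $C,\gamma,\eps_0>0$ such that
$L_1(\nu^\eps)-L_1(\nu)\le C\eps^\gamma$ for all $\nu\in\cV$ and
$0<\eps\le\eps_0$.
\end{enumerate}
Consequently, let $\mathcal S\subset\cC$ be preserved by $\nu\mapsto\nu^\eps$
and let $\nu_0\in\mathcal S$. An estimate
$|L_1(\nu)-L_1(\wt\nu)|\le CD(\nu,\wt\nu)^\gamma$ holds on some uniform
neighborhood of $\nu_0$ in $\mathcal S$ if and only if some uniform
neighborhood of $\nu_0$ in $\mathcal S$ has polynomial cancellation.
\end{theorem}
\begin{proof}
Lemma~\ref{lemtails} and Theorem~\ref{thmupper} give (i)$\Rightarrow$(ii), with
large $D$ covered by $0\le L_1\le M$. Inequality \eqref{eqnoise-distance} gives
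(ii)$\Rightarrow$(iii). Under (iii), Proposition~\ref{propcauchy} bounds
$\Lambda_\nu$ by a power, so Lemma~\ref{lemtails} gives (i).

If a neighborhood has polynomial cancellation, apply (ii) to both orderings of
a pair of its elements. If $L_1$ is H\"older on a uniform ball, then
\eqref{eqnoise-distance} shows that (iii) holds on the ball of half the radius.
\end{proof}

In particular, $\mathcal S$ may be the class of current-state kernels with
ergodic mixed base considered in \cite{LCZ}.

\section{Quenched contraction in ergodic environments}\label{secquenched}
Near a simple SVU kernel, the Birkhoff sums of one observable on $\Omega$
control projective contraction. Restarting the comparison of two cocycles at a
time when these sums are favorable gives an estimate valid in every
environment.

\subsection{Contraction at good times}
For a phase $\theta$ and a unit vector $p$, put
\[
 X_k(p)=\log\frac{\|\wedge^2A_k\|}{\|A_kp\|^2},\qquad
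 \Phi^\nu_\ell(\omega)=\frac1\ell\sup_{\theta,p}\EE_\omega X_\ell(p).
\]
Then $|X_k|\le4Mk$ and $|\Phi_\ell^\nu|\le4M$. When $\Omega$ is compact metric
and $\Theta$ is a homeomorphism, we call a kernel \emph{continuous} if
$\omega\mapsto\nu_\omega$ is weakly continuous.

\begin{lemma}[The contraction observable]\label{lemobservable}
Let $\nu_0\in\cC$ be simple SVU. Then $\int\Phi_\ell^{\nu_0}\dd P<0$ for some
$\ell$. For any such $\ell$ set $f=\Phi_\ell^{\nu_0}$ and
$\eta=-\frac14\int f\dd P$. There is a uniform neighborhood $\cU$ of $\nu_0$
in $\cC$ such that
\begin{equation}\label{eqdominated}
 \Phi_\ell^\nu\le f+\eta\quad\text{almost everywhere}\qquad(\nu\in\cU).
\end{equation}
If $\nu_0$ is continuous, then so are $f$ and the functions $\Delta_n$ of
$\nu_0$.
\end{lemma}
\begin{proof}
For $r\ge3$, the exterior-square kernel has the same translation marginals and
top exponent $L_1+L_2$. Theorem~\ref{thmLCZ}(i) and \eqref{eqsphere} give
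\[
 \limsup_\ell\frac1\ell\int\sup_\theta\EE_\omega\log\|\wedge^2A_\ell\|\dd P
 \le L_1+L_2.
\]
For $r=2$ both sides vanish. Since $\Delta_\ell\to0$ in $L^1(P)$, we obtain
$\limsup_\ell\int\Phi_\ell^{\nu_0}\dd P\le L_2-L_1<0$.

For fixed $\ell$, the function $X_\ell(p)$ is Lipschitz in the bounded matrices
$T_0,\dots,T_{\ell-1}$, uniformly in $p$. Lemma~\ref{lemcoupling} thus gives
$|\Phi_\ell^\nu-f|\le C_\ell D_\infty(\nu,\nu_0)^\beta$, which proves
\eqref{eqdominated}. Finally, $X_\ell(p)$ and $\log\|A_\ell p\|$ are bounded and
jointly continuous in $(g_0,\dots,g_{\ell-1},\theta,p)$. For a continuous
kernel their conditional expectations are therefore continuous in
$(\omega,\theta,p)$, and the suprema are taken over a compact set.
\end{proof}

We call $(f,\eta)$ a \emph{contraction pair} for $\nu_0$ and write
$\dev=\dev_{f,\eta}$. The set of good environments is
\[
 G=\{\omega:S_kf(\omega)\le-3\eta k\text{ for all }k\ge1\}.
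\]
If none of $\omega,\dots,\Theta^{n-1}\omega$ lies in $G$, we can concatenate
intervals on which the defining inequality fails until their total length is
at least $n$. Since $-3\eta=\int f\dd P+\eta$, this gives
\begin{equation}\label{eqgood-time}
 P\{\Theta^j\omega\notin G\text{ for all }0\le j<n\}\le\dev(n).
\end{equation}
In the rest of this section, constants depend only on
$\ell,\eta,r,B,\beta,C_{\rm ph}$.

\begin{lemma}[Contraction and transversality]\label{lemcontraction}
Assume \eqref{eqdominated}. For almost every $\omega\in G$, every phase, all
unit vectors $p,q$, and all $k\ge0$, $t\ge1$,
\[
 \EE_\omega\dP(A_kp,A_kq)\le Ce^{-ck},\qquad
 \PP_\omega\{\|A_k\|>t\|A_kp\|\}\le Ct^{-c}.
\]
\end{lemma}
\begin{proof}
For $0\le i<\ell$, let $I_i$ be the set of $j\in[0,k-\ell]$ with
$j\equiv i\pmod\ell$. The blocks $[j,j+\ell)$, $j\in I_i$, cover all but at most
$2\ell$ of the first $k$ steps. By submultiplicativity, $X_k(p)$ is at most
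$8M\ell$ plus the sum of the variables $X_\ell$ of these blocks, each started
from the current phase and direction. Given the past, the variable of the block
at $j$ has modulus at most $4M\ell$ and mean at most
$\ell\Phi^\nu_\ell(\Theta^j\omega)$. Hoeffding's lemma and successive
conditioning give, for $s>0$,
\[
 \log\EE_\omega e^{sX_k(p)}\le8M\ell s+\sum_{j\in I_i}
 \bigl(s\ell\Phi^\nu_\ell(\Theta^j\omega)+8s^2M^2\ell^2\bigr).
\]
Average over $i$ and take $s=\min\{1,\eta/(8M^2\ell)\}$. For $\omega\in G$,
\[
 \log\EE_\omega e^{sX_k(p)}\le12M\ell s+sS_k\Phi_\ell^\nu(\omega)+s\eta k
 \le12M\ell s-s\eta k.
\]
Now $\dP\le\dP^s$ and $\dP(A_kp,A_kq)\le\exp\frac12(X_k(p)+X_k(q))$, so the
first estimate follows by Cauchy--Schwarz.

For every integer $h\ge0$, \eqref{eqpsi} gives
\[
 \log\|A_kq\|-\log\|A_kp\|\le2Mh+2B^2\sum_{i\ge h}\dP(A_ip,A_iq).
\]
Let $q$ run through the standard basis. Outside an event of probability
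$Ce^{-ch}$, all $r$ series are at most one, and then
$\|A_k\|\le\sqrt r\,e^{2B^2}B^{2h}\|A_kp\|$. Take the largest $h$ for which
this factor is at most $t$. If there is none, enlarge $C$.
\end{proof}

\subsection{Comparison of exponents}
\begin{proposition}[Comparison estimate]\label{propcomparison}
Let $\nu\in\cC$ satisfy \eqref{eqdominated}, let $\wt\nu\in\cC$ be arbitrary,
and put $D=D(\nu,\wt\nu)$. For all $n\ge1$ and $t\ge1$,
\begin{equation}\label{eqcomparison}
 |L_1(\nu)-L_1(\wt\nu)|\le C\Bigl(\dev(n)+e^{-cn}+t^{-c}
 +\rho_\nu\{\chi_{2n}>t\}+t^3n^2D^\beta\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
Write $\mathcal E$ for the expression in parentheses.

\emph{Tracking a direction.}
Consider the coupled products with $(\omega,\theta)\sim P\otimes m$. Let $q$ be
any random unit vector that is independent of the samples given
$(\omega,\theta)$. We claim that
\begin{equation}\label{eqtracking}
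 \EE\,\dP(\wt A_{2n}q,A_{2n}e_1)\le C\mathcal E.
\end{equation}
By \eqref{eqgood-time}, outside a set of probability $\dev(n)$ there is a first
$j<n$ with $\Theta^j\omega\in G$. This time depends on $\omega$ alone. Let
$v,v'$ be the unit vectors along $\wt A_jq$ and $A_je_1$, and put $Y=A_{j,2n}$,
$\wt Y=\wt A_{j,2n}$. Given $\omega,\theta,q$ and the samples before time $j$,
the matrix $Y$ is a $\nu$-product started at $(\Theta^j\omega,\theta_j)$.
Lemma~\ref{lemcontraction} shows that $\dP(Yv,Yv')$ has conditional mean at
most $Ce^{-cn}$, and that $\|Y\|\le t\|Yv\|$ except with conditional
probability $Ct^{-c}$.

Suppose this inequality holds and $\chi_{2n}\le t$. Apply \eqref{eqnocut} and
Lemma~\ref{lemexpansion} on $[j,2n]$ with $\eps=1/t$ to get
\[
 \dP(\wt Yv,Yv)\le\min\bigl\{1,\,t\bigl(e^{t^2\Sigma_{2n}}-1\bigr)\bigr\}
 \le2t^3\Sigma_{2n}.
\]
On the exceptional events use $\dP\le1$. The triangle inequality and
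Lemma~\ref{lemcoupling} prove \eqref{eqtracking}.

\emph{Increments.}
Let $p$ be a uniformly distributed unit vector independent of everything else,
and set $h_k=\EE\log\|\wt A_kp\|$. By \eqref{eqsphere},
$h_k/k\to L_1(\wt\nu)$. Fix $k\ge2n$ and move the origin of time to $k-2n$.
The environment and phase at that time have law $P\otimes m$, and the current
direction $q$ is as in the first step. Hence
$h_{k+1}-h_k=\EE\psi(\wt T_{2n},\wt A_{2n}q)$. Put
$\Psi_n=\int\psi(T_{2n},A_{2n}e_1)\dd\rho_\nu$. By \eqref{eqpsi},
Lemma~\ref{lemcoupling}, and \eqref{eqtracking},
\[
 |h_{k+1}-h_k-\Psi_n|\le C\mathcal E.
\]
Averaging over $k$ gives $|L_1(\wt\nu)-\Psi_n|\le C\mathcal E$. The number
$\Psi_n$ does not involve $\wt\nu$, and the same bound applies to $\nu$ in
place of $\wt\nu$.
\end{proof}

\section{Optimal moduli of continuity}\label{secmoduli}
Taking $n$ of order $\log(1/D)$ in \eqref{eqcomparison} gives the general
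modulus, and triangular kernels show that it cannot be improved. Taking $n$ to
be a power of $1/D$ gives a pointwise criterion. Since $0\le L_1\le M$, we
state the estimates for $0<D<1$.

\subsection{The modulus and its sharpness}
\begin{theorem}[Modulus in an arbitrary ergodic environment]\label{thmmodulus}
Let $\nu_0\in\cC$ be simple SVU, with contraction pair $(f,\eta)$. There are a
uniform neighborhood $\cU$ of $\nu_0$ in $\cC$ and $C,c>0$ such that, for all
$\nu\in\cU$ and $\wt\nu\in\cC$ at distance $D$,
\[
 |L_1(\nu)-L_1(\wt\nu)|\le
 C\Bigl(\dev_{f,\eta}\bigl(c\log\tfrac1D\bigr)+D^c\Bigr).
\]
\end{theorem}
\begin{proof}
In \eqref{eqcomparison} take $n=\lceil\frac{\beta}{14M}\log\frac1D\rceil$ and
$t=B^{2n}$. Then $\chi_{2n}\le t$ always, and
$t^3n^2D^\beta\le B^{7n}D^\beta\le B^7D^{\beta/2}$.
\end{proof}

\begin{proposition}[Every deviation function occurs]\label{propsharp}
Let $f$ be bounded and measurable, and let $\eta>0$. For some $B$ there is a
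simple SVU kernel $\nu_0$ with phase-independent matrices such that
\begin{equation}\label{eqsharp}
 L_1(\nu_0^\eps)-L_1(\nu_0)\ge
 \frac\eta4\,\dev_{f,\eta}\Bigl(\frac8\eta\log\frac{2r}\eps\Bigr)-r^2\eps
 \qquad(0<\eps\le\eps_r).
\end{equation}
It is continuous if $f$ is continuous.
\end{proposition}
\begin{proof}
Put $h=\int f\dd P+\eta/2-f$. Draw a Haar translation and, independently, a
vector $y$ uniformly from the set consisting of $0$ and the standard basis of
$\RR^{r-1}$. Use the matrix
\[
 U_y(\omega)=\begin{pmatrix}e^{(r-1)h(\omega)}&y^{\mathsf T}\\
 0&e^{-h(\omega)}I_{r-1}\end{pmatrix}.
\]
The mixed base is ergodic. The exponents are those of the diagonal, namely
$L_1=(r-1)\eta/2$ and $L_2=\dots=L_r=-\eta/2$. For an invariant field as in
Theorem~\ref{thmLCZ}(ii), the spaces $U_y(\omega)L(\omega,\theta)$ agree for
all $y$. Thus $L$ is preserved by every $U_0^{-1}U_y$, which forces
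$e_1\in L$. Since $e_1$ grows at rate $L_1$, SVU holds.

Fix $0<\eps\le1$, put $x=(8/\eta)\log(1/\eps)$, and let $E_R$ be the event in
\eqref{eqdev} with $k$ restricted to $k\le R$. Scan the times $0\le i<n-R$ from
left to right. On reaching an uncovered $i$ with $\Theta^i\omega\in E_R$,
select an interval $[i,i+k)$ that witnesses this event. The selected intervals
are disjoint and cover every such $i$.

Write $S_I$ for the Birkhoff sum over an interval $I$. The product $A_I$ over
any interval satisfies $\log\|A_I\|\ge(r-1)S_Ih$, by its action on $e_1$. On a
selected interval $S_Ih<-\eta|I|/2$, so that
\[
 \log\|A_I\|\ge0\ge(r-1)S_Ih+\eta|I|/2.
\]
Cutting at its two endpoints costs $2\log(1/\eps)\le\eta|I|/4$. Therefore
\[
 \log N_n(\eps)\ge(r-1)S_nh+\frac\eta4\,\#\{i<n-R:\Theta^i\omega\in E_R\}.
\]
Integrate, divide by $n$, and let first $n$ and then $R$ tend to infinity.
This gives $\Lambda_{\nu_0}(\eps)\ge\frac\eta4\dev_{f,\eta}(x)$.
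Proposition~\ref{propcauchy} completes the proof.
\end{proof}

\subsection{Characterization of the environments}
For a nonincreasing function $\sigma:[0,\infty)\to[0,1]$, write
$\sigma_c(x)=\sigma(cx)+e^{-cx}$.

\begin{theorem}[Deviation rates and moduli are equivalent]\label{thmequiv}
Let $\Theta$ be a homeomorphism of a compact metric space and $P$ an ergodic
measure. Fix $d\ge1$, $r\ge2$ and $\sigma$. The following are equivalent, where
$B$ is arbitrary and $C,c>0$ may depend on the data in each statement.
\begin{enumerate}
\item For all $f\in C(\Omega)$ and $\eta>0$,
$P\{|S_nf/n-\int f\dd P|>\eta\}\le C\sigma_c(n)$.
\item For every continuous SVU kernel with ergodic mixed base and every
$\eps>0$, $\int q_n(\omega,\eps)\dd P\le C\sigma_c(n)$.
\item Every continuous simple SVU kernel in an admissible class $\cC$ has a
uniform neighborhood $\cU$ such that
\[
 |L_1(\nu)-L_1(\wt\nu)|\le C\sigma_c\Bigl(\log\frac1{D(\nu,\wt\nu)}\Bigr)
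 \qquad(\nu\in\cU,\ \wt\nu\in\cC).
\]
\item Every continuous simple SVU kernel satisfies
$L_1(\nu_0^\eps)-L_1(\nu_0)\le C\sigma_c(\log\frac1\eps)$ for small $\eps$.
\end{enumerate}
In particular, taking $\sigma=0$, the exponent is locally H\"older near every
continuous simple SVU kernel if and only if all continuous observables have
exponential deviations.
\end{theorem}
\begin{proof}
Assume (i). The observable of a contraction pair is continuous, so
Lemma~\ref{lemmaximal} gives $\dev(x)\le C\sigma_c(x)$. Then
Theorem~\ref{thmmodulus} gives (iii). Every kernel lies in a class of type (S),
so (iii) implies (iv) by \eqref{eqnoise-distance}.

Assume (iv), and apply \eqref{eqsharp} with $\eps=2re^{-\eta n/8}$ and $n$
large. This gives $\dev_{f,\eta}(n)\le C\sigma_c(n)$. The same bound for $-f$
proves (i). Small $n$ are absorbed by the term $e^{-cn}$.

Under (i), choose $\ell$ with $\int\Delta_\ell\dd P\le\eps/8$. Since
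$\Delta_\ell$ is continuous, Theorem~\ref{thmLCZ}(iii) gives (ii). Finally,
the kernel of Proposition~\ref{propsharp} has
$\log\|A_ne_1\|=(r-1)S_nh$. Hence $q_n(\omega,\eta)=1$ whenever
$|S_nf/n-\int f\dd P|>\eta$, and (ii) implies (i).
\end{proof}

Condition (i) with $\sigma=0$ holds for irreducible finite Markov chains, for
Gibbs measures of H\"older potentials on mixing subshifts of finite type
\cite{Young}, and for uniquely ergodic systems. The first case recovers
\cite[Theorem~6.8]{LCZ}. It also dispenses with aperiodicity, with
current-state dependence, and with mixed-base ergodicity of the nearby kernels.

\begin{remark}[Varying the environment]
Let $P$ be a finite-alphabet process satisfying (i) with $\sigma=0$, and let
$\nu=(\nu_s)$ be a simple SVU current-state kernel in a class (H). Let
$\wt P$ be any other ergodic process on that alphabet, with a current-state
kernel $\wt\nu$ obeying the same bounds. Use as environment a joining that
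attains Ornstein's distance $\bar d(P,\wt P)$. Inequality \eqref{eqdominated}
and the function $\dev$ are unchanged, and these are all that the proof of
Theorem~\ref{thmmodulus} uses. Thus
\[
 |L_1(P,\nu)-L_1(\wt P,\wt\nu)|\le
 C\bigl(\bar d(P,\wt P)+\max\nolimits_sw(\nu_s,\wt\nu_s)\bigr)^c.
\]
\end{remark}

\subsection{H\"older continuity at a single kernel}
\begin{theorem}[Pointwise criterion]\label{thmpointwise}
Let $\nu\in\cC$ be simple SVU, with a contraction pair such that
$\dev(n)=O(n^{-a})$ for some $a>0$. There are $C,\gamma>0$ with
\[
 |L_1(\wt\nu)-L_1(\nu)|\le CD(\nu,\wt\nu)^\gamma\qquad(\wt\nu\in\cC)
\]
if and only if the single kernel $\nu$ satisfies \eqref{eqW}.
\end{theorem}
\begin{proof}
Necessity is Theorem~\ref{thmcriterion} with $\cV=\{\nu\}$. For sufficiency,
take $t=D^{-\beta/6}$ and $n=\lceil t^\tau\rceil$ in \eqref{eqcomparison},
where $\tau=\min\{1,\kappa/(2b)\}$. Then $\dev(n)\le Ct^{-a\tau}$,
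$\rho_\nu\{\chi_{2n}>t\}\le Ct^{-\kappa/2}$, and $t^3n^2D^\beta\le4/t$.
\end{proof}

Both examples below have $r=2$ and Haar translations. The environment is a
stationary chain $(Y_j)$ on $\{0,1,\dots\}$ that decreases by one until it
reaches $0$ and then jumps to $k\ge1$ with probability $p_k$.

\begin{example}[The renewal obstruction is a H\"older point]
In \cite[Proposition~4.5]{LCZ}, $p_k$ is proportional to $k^{-4}$. The matrix
is $\diag(e^u,e^{-u})R$, where $R$ is a Haar rotation and
$u=a_*\one_{\{Y_0=0\}}$ with $a_*>0$. This kernel is simple SVU and has no
annealed exponential deviations. Here $\Phi_1=-2\log\cosh u$ is a negative
multiple of $\one_{\{Y_0=0\}}$. The return times to $0$ have finite variance and
$P\{Y_0\ge n\}=O(n^{-2})$. Chebyshev's inequality and Lemma~\ref{lemmaximal}
therefore give $\dev(n)=O(1/n)$. For $i<j<k$, the Haar rotation at time $j$
gives $\|A_{i,k}\|\ge|\cos\varphi|\,\|A_{j,k}\|\|A_{i,j}\|$ with $\varphi$
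uniform. Hence $\rho_\nu\{\chi_n>t\}\le n^3/t$, and $L_1$ is H\"older at this
kernel.
\end{example}

\begin{example}[The polynomial rate cannot be omitted]\label{exslow}
Let $p_k\asymp k^{-2}\log^{-2}(k+1)$, so that $P\{Y_0\ge n\}\asymp1/\log n$.
With $y$ uniform on $\{0,1\}$, use the matrix
\[
 \begin{pmatrix}2&y\one_{\{Y_0=0\}}\\0&1/2\end{pmatrix}.
\]
Every product of length $k$ has norm in $[2^k,2^{k+1}]$. Thus $L_1=\log2$ and
$\chi_n\le4$. An invariant line field must be $\RR e_1$ when $Y_0=0$, and hence
everywhere, so the kernel is simple SVU.

Let $\wt\nu$ add a quarter turn after each step with probability $1/n$. Then
$D_\infty\le1/n$. With $k$ turns, $\|\wt A_n\|\le2^{n+k+1}$, and the mean of $k$
is one. With probability at least $c/\log n$, one has $Y_0\ge n$ and exactly
one turn, placed in the middle third. In that case $\|\wt A_n\|\le2^{n/3}$.
Therefore $L_1(\wt\nu)\le\cL_n(\wt\nu)\le\log2+C/n-c/\log n$, and $L_1$ is not
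H\"older at $\nu$.
\end{example}

\begin{remark}[Scope]
The sharpness in Theorem~\ref{thmequiv} concerns the form of the modulus. We do
not compute the best H\"older exponent. Theorem~\ref{thmcriterion} characterizes
local H\"older continuity, and pointwise H\"older continuity from above, in
every environment. A two-sided criterion involving the reference kernel alone
is obtained only under the hypotheses of Theorem~\ref{thmpointwise}.
Example~\ref{exslow} shows that \eqref{eqW} cannot serve as one in general.
\end{remark}

\section{H\"older continuity without a gap}\label{secspread}
For $r=2$, a uniform nondegeneracy of the sampling gives polynomial
cancellation in every environment, even when $L_1=0$. The proof controls
backtracking in the hyperbolic plane by a supermartingale, an idea used by Hart
and Vir\'ag \cite{HV} for weakly disordered Anderson models. The nonstationary
Furstenberg theory of Gorodetski and Kleptsyn \cite{GK} is related, but its
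hypotheses exclude laws carried by rotations.

\begin{definition}[Spread kernels]
A random matrix $T\in\SL_2(\RR)$ is \emph{$\delta$-spread} if, for all nonzero
vectors $p,q,q'$,
\[
 \PP\{\dP(Tp,q)\ge\delta\text{ and }\dP(Tp,q')\ge\delta\}\ge\delta.
\]
A kernel is $\delta$-spread if, for almost every $(\omega,\alpha)$ and every
$\theta$, the matrix $A(g)(\theta)$ is $\delta$-spread under $\nu_\omega$
conditioned on $a(g)=\alpha$.
\end{definition}

\begin{lemma}[Negative moments]\label{lemnegative}
Let $T_0,T_1,\dots$ be independent and $\delta$-spread, with $\|T_j\|\le B$.
There are $s\in(0,1]$ and $C$, depending only on $B$ and $\delta$, such that
$\EE\|A_np\|^{-2s}\le C$ for all $n$ and all unit vectors $p$.
\end{lemma}
\begin{proof}
Realize the hyperbolic plane as the positive definite matrices of determinant
one, with $\dist(z,z')=\log\max_v\langle z'v,v\rangle/\langle zv,v\rangle$. A
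bounded random point $z$ has a barycenter $o$, the minimizer of
$\EE\dist(\cdot,z)^2$. By \cite{Karcher} and \cite[Proposition~4.4]{Sturm},
\begin{equation}\label{eqbarycenter}
 \EE\log(o^{-1/2}zo^{-1/2})=0,\qquad
 \dist(I,o)^2+\EE\dist(o,z)^2\le\EE\dist(I,z)^2.
\end{equation}
Fix $n$, put $o_n=I$, and define $o_j$ backwards as the barycenter of
$T_j^{\mathsf T}o_{j+1}T_j$.

\emph{The barycenters are bounded.}
Let $\lambda_j=\log\|o_j\|$, and abbreviate $\lambda=\lambda_{j+1}$. Let $T,T'$
be independent copies of $T_j$, with corresponding points $z,z'$. Then
$\dist(I,z)\le\lambda+2M$. Let $u$ be a unit eigenvector of $o_{j+1}$ for
$e^{-\lambda}$, and put $v=T'^{-1}u$. We have
\[
 \langle z'v,v\rangle=e^{-\lambda},\qquad
 \langle zv,v\rangle\ge e^\lambda B^{-4}\dP(Tv,u)^2.
\]
If $\lambda\ge4M+2\log(1/\delta)$, it follows that $\dist(z,z')\ge\lambda$ with
probability at least $\delta$. Since
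$\EE\dist(z,z')^2\le4\EE\dist(o_j,z)^2$, \eqref{eqbarycenter} gives
\[
 \lambda_j^2\le(\lambda+2M)^2-\delta\lambda^2/4.
\]
Thus $\lambda_j\le\lambda_{j+1}$ once $\lambda_{j+1}$ exceeds a constant, while
always $\lambda_j\le\lambda_{j+1}+2M$. Hence all $\lambda_j$ are bounded in
terms of $B$ and $\delta$.

\emph{Drift.}
The matrices $\widehat T_j=o_{j+1}^{1/2}T_jo_j^{-1/2}$ are therefore
independent, bounded and $\delta'$-spread, with constants depending only on $B$
and $\delta$. By \eqref{eqbarycenter}, the traceless symmetric matrices
$V_j=\log(\widehat T_j^{\mathsf T}\widehat T_j)$ have mean zero. Let $p_j$ be the
unit vector along $o_j^{1/2}A_jp$, and set
\[
 y_j=\log\|\widehat T_jp_j\|^2=\log\langle e^{V_j}p_j,p_j\rangle.
\]
Then $|y_j|\le\|V_j\|$ and $\sum_{j<n}y_j=\log\|A_np\|^2+O(1)$.

Let $\vartheta_j$ be the angle between $p_j$ and the top eigenline of $V_j$.
Then $y_j=\phi(\|V_j\|)$, where
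$\phi(x)=\log(e^x\cos^2\vartheta_j+e^{-x}\sin^2\vartheta_j)$. Since
$\phi'(0)=\cos2\vartheta_j$ and $\phi''=e^{-2\phi}\sin^22\vartheta_j$, Taylor's
formula gives
\[
 y_j\ge\langle V_jp_j,p_j\rangle+c\|V_j\|^2\sin^22\vartheta_j.
\]
Let $j\ge1$ and $\mathcal F_{j-1}=\sigma(T_0,\dots,T_{j-2})$. The matrix $V_j$
is independent of $(\mathcal F_{j-1},p_j)$, so the first term has conditional
mean zero. Also $|\sin2\vartheta_j|$ is at least the distance from $p_j$ to the
pair of eigenlines of $V_j$, and $p_j$ lies along $\widehat T_{j-1}p_{j-1}$.
Because $\widehat T_{j-1}$ is spread,
\[
 \EE[y_j\mid\mathcal F_{j-1}]\ge c\,\EE\|V_j\|^2,\qquad
 \EE[y_j^2\mid\mathcal F_{j-1}]\le\EE\|V_j\|^2.
\]

\emph{Conclusion.}
As $e^{-x}\le1-x+x^2$ for $|x|\le1$, a small $s$ gives
$\EE[e^{-2sy_j}\mid\mathcal F_{j-1}]\le1$. The variable $y_{j-2}$ is
$\mathcal F_{j-1}$-measurable. Hence $\EE\exp(-2s\sum y_j)\le1$ when the sum
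runs over the odd indices, and likewise over the positive even indices. Apply
Cauchy--Schwarz and use that $y_0$ is bounded.
\end{proof}

\begin{theorem}[Spread kernels in every environment]\label{thmspread}
Let $r=2$ and $\delta>0$. In every ergodic environment, the $\delta$-spread
kernels in $\cC$ have polynomial cancellation. Any two of them satisfy
\[
 |L_1(\nu)-L_1(\wt\nu)|\le CD(\nu,\wt\nu)^\gamma,
\]
where $C,\gamma>0$ depend only on $\delta,B,\beta,C_{\rm ph}$. In a class
\textup{(S)} whose translation marginals are point masses, $L_1$ is two-point
H\"older on a uniform neighborhood of each spread kernel.
\end{theorem}
\begin{proof}
Condition on the environment, the initial phase, and all translations. The
$T_j$ are then independent and $\delta$-spread. For orthonormal $p,q$ write
$A_kq=x_kA_kp+v_k$ with $v_k\perp A_kp$. The determinant gives
$\|v_k\|=1/\|A_kp\|$. Moreover $x_0=0$ and
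$|x_{k+1}-x_k|\le\|T_kv_k\|/\|A_{k+1}p\|\le B^2\|A_kp\|^{-2}$. Consequently
\[
 \frac{\|A_n\|}{\|A_np\|}\le2B^2\sum_{k=0}^n\|A_kp\|^{-2},
\]
and by Lemma~\ref{lemnegative} the left side has $s$-th moment at most $Cn$.

For $i<j<k$, let $p$ be the unit vector along the most expanded image of
$A_{i,j}$. It is independent of $A_{j,k}$, and the ratio in \eqref{eqchi} is at
most $\|A_{j,k}\|/\|A_{j,k}p\|$. Summing over triples gives
$\EE\chi_n^s\le Cn^4$, which implies \eqref{eqW}. Now apply
Theorem~\ref{thmcriterion}, whose proof gives the stated dependence of the
constants.

For the last assertion, no conditioning on translations is involved. If
$D_\infty\le\tau^2$ with $\tau<1$, the coupled matrix fields differ by at most
$\tau$ except with probability $\tau$. So every kernel this close to a
$\delta$-spread one is $\delta/2$-spread, provided $B\tau\le\delta/2$.
\end{proof}

\begin{example}[Three rotations and two]
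For any kernel $\nu$, left multiplication by an independent rotation, uniform
on the angles $0,\pi/3,2\pi/3$, produces a $1/3$-spread kernel. The angles
$0,\pi/2$ do not suffice for H\"older continuity. Applied to $\diag(2,1/2)$,
they give $\|A_n\|=2^{|Z_n|}$, where $Z_n$ is a simple random walk started with
a fixed step. Then $\chi_{2n}\ge2^{\sqrt n}$ with probability bounded below,
and \eqref{eqW} fails. This is the phenomenon studied in \cite{DKS}.
\end{example}

\section{Moving-law Schr\"odinger cocycles}\label{secschrodinger}
Changing the energy is a uniform perturbation of type (S), so
Theorem~\ref{thmequiv} applies with continuous potentials. For independent
identically distributed noise at every site, H\"older continuity of the
density of states over an ergodic background is proved in
\cite[Theorem~2.12]{DGK}. Here the noise may be absent on arbitrarily long
stretches.

Let $\Omega$ and $\Theta$ be as in Theorem~\ref{thmequiv}, and let
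$v\in C^0(\TT^d,\RR)$. Let
$\omega\mapsto\kappa_\omega\in\Prob(\TT^d\times[-R,R])$ be continuous, and let
$\nu_{E,\omega}$ be the image of $\kappa_\omega$ under
\[
 (\alpha,\zeta)\mapsto(\alpha,A_{E,\zeta}),\qquad
 A_{E,\zeta}(\theta)=\begin{pmatrix}v(\theta)+\zeta-E&-1\\1&0\end{pmatrix}.
\]
Let $\Omega_{\rm sf}$ be a measurable set of $\omega$ for which
$\supp\kappa_\omega$ contains two points $(\alpha,\zeta_1)$,
$(\alpha,\zeta_2)$ with $\zeta_1\ne\zeta_2$.

\begin{theorem}[Energy dependence]\label{thmschrodinger}
Assume that the mixed base is ergodic, that
$P(\Omega_{\rm sf}\cap\Theta^{-1}\Omega_{\rm sf})>0$, and that the environment
satisfies Theorem~\ref{thmequiv}\textup{(i)}. For every compact interval $I$
there are $C,c>0$ such that
\[
 |L_1(\nu_E)-L_1(\nu_{E'})|\le C\sigma_c\Bigl(\log\frac1{|E-E'|}\Bigr)
 \qquad(E,E'\in I,\ 0<|E-E'|<1).
\]
In particular, exponential deviations give H\"older dependence on the energy.
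\end{theorem}
\begin{proof}
Fix $E$. Call a measurable family of probabilities $\lambda_\omega$ on
$\TT^d\times\PP(\RR^2)$ \emph{exact} if $g_*\lambda_\omega=\lambda_{\Theta\omega}$
for almost every $\omega$ and every $g\in\supp\nu_{E,\omega}$. Such a family
exists if $L_1(\nu_E)=0$ \cite[Section~4]{LCZpos}. It also exists if there is an
invariant line field \cite[Lemma~A.1]{LCZ}.

We exclude it by the unipotent argument of \cite{LCZpos}. For
$\omega\in\Omega_{\rm sf}$, an exact $\lambda_\omega$ is invariant under
\[
 A_{E,\zeta_1}^{-1}A_{E,\zeta_2}=
 \begin{pmatrix}1&0\\\zeta_1-\zeta_2&1\end{pmatrix},
\]
acting with zero translation. Hence it is carried by the direction $e_2$, and
$\lambda_{\Theta\omega}$ is carried by $e_1$. This is impossible when
$\Theta\omega\in\Omega_{\rm sf}$ as well. Thus $L_1(\nu_E)>0>L_2(\nu_E)$, and
Theorem~\ref{thmLCZ}(ii) shows that $\nu_E$ is simple SVU.

For energies in a bounded set, these continuous kernels lie in one class (S).
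Sampling the same pair $(\alpha,\zeta)$ gives
$D_\infty(\nu_E,\nu_{E'})\le|E-E'|$. Theorem~\ref{thmequiv}(iii) yields the
estimate on an open interval about each energy. Take a finite subcover of $I$.
Pairs farther apart than its Lebesgue number are covered by $0\le L_1\le M$.
\end{proof}

The frequency condition in \cite[Theorem~7.1]{LCZ} implies mixed-base
ergodicity, so the energy estimate of that theorem is the finite-state Markov
case of Theorem~\ref{thmschrodinger}.

\begin{thebibliography}{99}
\small
\bibitem{AB} A. Avila and J. Bochi, A formula with some applications to the
theory of Lyapunov exponents, \emph{Israel J. Math.} 131 (2002), 125--137.
\bibitem{BD} A. Baraviera and P. Duarte, Approximating Lyapunov exponents and
stationary measures, \emph{J. Dynam. Differential Equations} 31 (2019), 25--48.
\bibitem{Bar} P. G. Barrientos, H\"older continuity of Lyapunov exponents for
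random linear bundle isomorphisms, arXiv:2612.34039.
\bibitem{Bar2} P. G. Barrientos, Pointwise H\"older continuity of Lyapunov
exponents of random matrix products, arXiv:2610.12698.
\bibitem{CDK} A. Cai, P. Duarte, and S. Klein, Random compositions of
quasiperiodic cocycles, arXiv:2611.21556.
\bibitem{CKM} R. Carmona, A. Klein, and F. Martinelli, Anderson localization for
Bernoulli and other singular potentials, \emph{Comm. Math. Phys.} 108 (1987),
41--66.
\bibitem{DH} B. Derrida and H. J. Hilhorst, Singular behaviour of certain
infinite products of random $2\times2$ matrices, \emph{J. Phys. A} 16 (1983),
2641--2654.
\bibitem{DGK} P. Duarte, A. Gorodetski, and V. Kleptsyn, The fibered rotation
number, arXiv:2512.00195.
\bibitem{DK} P. Duarte and S. Klein, \emph{Lyapunov Exponents of Linear
Cocycles: Continuity via Large Deviations}, Atlantis Press, 2016.
\bibitem{DKS} P. Duarte, S. Klein, and M. Santos, A random cocycle with non
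H\"older Lyapunov exponent, \emph{Discrete Contin. Dyn. Syst.} 39 (2019),
4841--4861.
\bibitem{GK} A. Gorodetski and V. Kleptsyn, Non-stationary version of
Furstenberg theorem on random matrix products, arXiv:2210.03805.
\bibitem{HV} E. Hart and B. Vir\'ag, H\"older continuity of the integrated
density of states in the one-dimensional Anderson model, \emph{Comm. Math.
Phys.} 355 (2017), 839--863.
\bibitem{Herman} M. R. Herman, Une m\'ethode pour minorer les exposants de
Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme
d'Arnold et de Moser sur le tore de dimension 2, \emph{Comment. Math. Helv.} 58
(1983), 453--502.
\bibitem{Karcher} H. Karcher, Riemannian center of mass and mollifier smoothing,
\emph{Comm. Pure Appl. Math.} 30 (1977), 509--541.
\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.
\bibitem{LePage} \'E. Le Page, R\'egularit\'e du plus grand exposant
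caract\'eristique des produits de matrices al\'eatoires ind\'ependantes et
applications, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989),
109--142.
\bibitem{LCZ} Z. Liu, D. Chen, and Y. Zheng, Exponential deviations and H\"older
continuity for moving-law mixed cocycles, arXiv:2611.06379.
\bibitem{LCZpos} Z. Liu, D. Chen, and Y. Zheng, Lyapunov positivity and
monodromy criteria for moving-law random--quasiperiodic cocycles,
arXiv:2610.06907.
\bibitem{Lloyd} P. Lloyd, Exactly solvable model of electronic states in a
three-dimensional disordered Hamiltonian: non-existence of localized states,
\emph{J. Phys. C} 2 (1969), 1717--1725.
\bibitem{Sturm} K.-T. Sturm, Probability measures on metric spaces of
nonpositive curvature, \emph{Contemp. Math.} 338 (2003), 357--390.
\bibitem{TV} E. H. Y. Tall and M. Viana, Moduli of continuity for the Lyapunov
exponents of random $\mathrm{GL}(2)$-cocycles, \emph{Trans. Amer. Math. Soc.}
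373 (2020), 1343--1383.
\bibitem{Young} L.-S. Young, Large deviations in dynamical systems,
\emph{Trans. Amer. Math. Soc.} 318 (1990), 525--543.
\end{thebibliography}
\end{document}
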